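# Sharp and dimension-free stability of the isodiametric inequality in spaces of constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böröczky and Sagmeister proved stability of the isodiametric inequality in $H^n$, and in $S^n$ for diameters below $\pi/2$, with error of order $\varepsilon^{2/(3n+2)}$. We obtain the optimal order in every dimension and for every diameter, with constants independent of the dimension. We also prove a symmetric-difference estimate that is optimal in the deficit, the dimension and the diameter simultaneously. This estimate is new in $\mathbb R^n$ too, where it replaces a power of $n$ by the constant $4$.

## 1. Introduction

Let $M$ be $\mathbb R^n$, $S^n$ or $H^n$, with $n\ge2$. Fix $D=2R>0$, with $D<\pi$ on the sphere. We write $|\cdot|$ for volume, $B(p,r)$ for closed balls, and $V$ for the volume of a ball of radius $R$. The isodiametric inequality of Bieberbach, Urysohn and Schmidt states that a set of diameter at most $D$ has volume at most $V$ (see [3]). We study measurable sets $X$ with
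$$\operatorname{diam}X\le D,\qquad |X|\ge(1-\varepsilon)V,\qquad 0<\varepsilon<1. \tag{H}$$
Put
$$\phi_2(\varepsilon)=\sqrt\varepsilon,\qquad \phi_3(\varepsilon)=\sqrt{\varepsilon\log(e/\varepsilon)},\qquad \phi_n(\varepsilon)=\varepsilon^{2/(n+1)}\quad(n\ge4).$$

### Previous results

In curved spaces, the best general result I know is the main theorem of Böröczky and Sagmeister [3]. For small $\varepsilon$, and for $D<\pi/2$ on the sphere, it gives a point $p$ with
$$B\big(p,R-\Gamma\varepsilon^{2/(3n+2)}\big)\subset\operatorname{conv}X\subset B\big(p,R+\Gamma\varepsilon^{2/(3n+2)}\big).$$
Here $\Gamma=e^{21}nD$, except that $\Gamma=ne^{7D+8}$ for large $D$ in $H^n$. More precise results for centrally symmetric sets in $S^2$ are in [8].

In $\mathbb R^n$, Maggi, Ponsiglione and Pratelli [11] used Fuglede's theorem [6] to obtain the sharp rate $\phi_n$ for the circumradius, with constants depending on $n$. They also proved $|X\triangle B(p,R)|\le C(n)\sqrt\varepsilon\,V$ with $C(n)=O(n^{9/2})$. In [3, §10] this is improved to $O(n^{5/2}\log^5n)$, using Brunn–Minkowski stability [5, 9]. The recent proof of the KLS conjecture (see [2]) removes the logarithm, and careful bookkeeping in the same argument then gives $O(n^2)$.

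### New results

Let $\operatorname{sn}s$ be $s$, $\sin s$ or $\sinh s$, according to $M$. Put $\operatorname{cs}=\operatorname{sn}'$ and $\operatorname{tn}=\operatorname{sn}/\operatorname{cs}$. Let $\lambda$ be the ratio of surface area to volume for a ball of radius $R$, and set
$$\tau=\operatorname{tn}R,\qquad b=\max\{1,\operatorname{cs}R\},\qquad \Lambda=\lambda\tau/n .$$
The *obtuse case* is the case $M=S^n$, $D>\pi/2$. In all other cases $\frac12\le\Lambda\le\frac32$. In the obtuse case $\Lambda\asymp1+\tan R/\sqrt n$, where $\asymp$ means equality up to absolute constant factors.

**Theorem 1.** There are $C_*,c_*>0$ such that (H) and $b^{n-1}\varepsilon\le c_*^n$ imply, for some $p$,
$$B(p,R-h-h')\subset\operatorname{conv}X\subset B(p,R+h),$$
where
$$h=C_*\tau\,\phi_n(\varepsilon),\qquad h'=C_*\tau\,(b^{n-1}\varepsilon)^{2/(n+1)} .$$
The constants are absolute, except in the obtuse case, where they depend only on $D$.

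In $\mathbb R^n$ and $S^n$ we have $h'\le h$. In the non-obtuse case, both inclusions hold with error $CDb^2\phi_n(\varepsilon)$ for every $\varepsilon$, since beyond the stated threshold this error exceeds $R$.

**Theorem 2.** Under (H) there is a point $p$ with
$$|X\triangle B(p,R)|\le C\sqrt{\Lambda\varepsilon}\;V,$$
where $C$ is absolute. In the non-obtuse case the right side can be replaced by $4\sqrt\varepsilon\,V$.

The starting point is an isodiametric inequality with an explicit remainder.

**Theorem 3.** In the non-obtuse case, let $\operatorname{diam}X\le D$ and $|X|>0$. There is a point $p$, at distance less than $D$ from every point of $X$, such that
$$V-|X|\ \ge\ \int_{X\triangle B(p,R)}\left|\Big(\frac{\operatorname{sn}R}{\operatorname{sn}(D-d(p,x))}\Big)^{n+1}-1\right|dx .$$

Section 6 shows that $h$, $h'$ and $\sqrt{\Lambda\varepsilon}$ are optimal up to the values of the constants, for every $M$ and $D$.

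Below, $c,C>0$ denote absolute constants that may change from line to line. In Sections 5 and 6.2 they may depend on $D$ in the obtuse case.

## 2. Preliminaries

Given a centre $p$, we use polar coordinates $(s,\theta)$ with $\theta\in S^{n-1}$. We write $B_r=B(p,r)$ and $B=B_R$, and let $\sigma$ be the uniform probability measure on $S^{n-1}$.

Let $v(s)=|B_s|/V$ and $\lambda(s)=v'(s)/v(s)$, so that $\lambda(R)=\lambda$. Since $\operatorname{sn}$ is log-concave, so is $v$, and $\lambda(s)$ decreases. Also, $v$ is convex (on $[0,\pi/2]$ for the sphere). Hence
$$1+\lambda(s-R)\le v(s)\le e^{\lambda(s-R)},\qquad \lambda R\ge1, \tag{1}$$
where $\lambda(s-R)$ denotes a product and the first inequality is restricted to the range of convexity.

If $K$ is the curvature, then $(\operatorname{sn}^n/\operatorname{cs})'=(n+K\operatorname{tn}^2)\operatorname{sn}^{n-1}$. So $\lambda(s)\operatorname{tn}s$ lies between $n$ and $n+K\operatorname{tn}^2s$. In particular,
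$$n-1\le\lambda\tau\le n+1\quad\text{in the non-obtuse case.} \tag{2}$$
On the sphere, the same bounds, monotonicity and $\lambda(\pi/2)\asymp\sqrt n$ give
$$\max\{n\cot s,\,c\sqrt n\}\le\lambda(s)\le n\cot s+2\sqrt n\qquad(0<s\le\pi/2). \tag{3}$$

We use the standard bounds for a cap of angular radius $a$ in $S^{n-1}$:
$$(a/\pi)^{n-1}\le\sigma(\text{cap})\le\sin^{n-1}a\qquad(0<a\le\pi/2). \tag{4}$$

Let $\kappa_n$ be the volume of the Euclidean unit ball. The Blaschke–Santaló inequality states that every convex body $Z\subset\mathbb R^n$ has an interior point $z$ with $|Z|\,|(Z-z)^\circ|\le\kappa_n^2$. We need the following known consequence (cf. Lutwak [10]).

**Lemma 4.** Let $A\subset\mathbb R^n$ be compact, with $0\in\operatorname{int}A$ and $\int_Ax\,dx=0$. If $\langle x,y\rangle\ge-1$ for all $x,y\in A$, then $|A|\le\kappa_n$.

*Proof.* The convex body $Z=A^\circ$ contains $-A$. Take $z$ as above. The map $x\mapsto x/(1-\langle x,z\rangle)$ injects $A$ into $(Z-z)^\circ$. Its Jacobian is $(1-\langle x,z\rangle)^{-n-1}\ge1+(n+1)\langle x,z\rangle$. Thus $|(Z-z)^\circ|\ge|A|$, and so $|A|^2\le\kappa_n^2$. ∎

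Theorems 1 and 2 both rest on the next estimate. Put $\omega(s)=\min\{1,\lambda|s-R|\}$.

**Proposition 5.** Under (H) there is a centre $p$ with
$$\int_{X\setminus B}\omega\ \le\ C\Lambda\varepsilon V. \tag{5}$$
In the non-obtuse case, also $X\subset B_D$.

This implies the first assertion of Theorem 2, with the same centre. Indeed, write the left side of (5) as $t^2V$ with $t\in[0,1]$. If $t=0$, then $|X\setminus B|=0$. Otherwise, splitting at radius $R+t/\lambda$ and using (1) gives
$$|X\setminus B|\le(e^t-1)V+tV\le3tV.$$
Finally, $|X\triangle B|\le2|X\setminus B|+\varepsilon V$.

## 3. The non-obtuse case

### Proof of Theorem 3

For $0\le s<D$ put
$$F(s)=\frac{\operatorname{sn}s}{\operatorname{sn}(D-s)},\qquad w(s)=\Big(\frac{\operatorname{sn}R}{\operatorname{sn}(D-s)}\Big)^{n+1}.$$
Both functions increase and equal $1$ at $R$. Since $F'=\operatorname{sn}D/\operatorname{sn}^2(D-s)$, the injective map $f(s,\theta)=F(s)\theta\in\mathbb R^n$ has Jacobian a constant multiple of $w(s)$. It maps $B$ onto the unit ball.

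Suppose that $x=(s,\theta)$ and $y=(t,\theta')$ satisfy $d(x,y)\le D$. By the law of cosines, $-\operatorname{sn}s\operatorname{sn}t\,\langle\theta,\theta'\rangle$ is at most
$$\tfrac12(D^2-s^2-t^2),\qquad \cos s\cos t-\cos D,\qquad \cosh D-\cosh s\cosh t$$
in $\mathbb R^n$, $S^n$ and $H^n$ respectively. In each case this expression equals
$$\operatorname{sn}(D-s)\operatorname{sn}(D-t)-2\operatorname{cs}D\,\operatorname{sn}^2\tfrac{D-s-t}2 .$$
As $\operatorname{cs}D\ge0$, we obtain
$$\langle f(x),f(y)\rangle\ge-1. \tag{6}$$

We now choose the centre. Let $Y\supset X$ be maximal under inclusion among sets of diameter at most $D$. Then $Y=\bigcap_{y\in Y}B(y,D)$ is a convex body. A point $z\in Y$ is interior exactly when $\max_{y\in Y}d(z,y)<D$. Define
$$G(s)=\int_0^sFw,\qquad \Phi(z)=\int_YG(d(z,x))\,dx\quad(z\in Y).$$
The function $\Phi$ is lower semicontinuous by Fatou's lemma. It is finite and $C^1$ on $\operatorname{int}Y$.

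If $z\in\partial Y$, take $y\in Y$ with $d(z,y)=D$. Then $D-d(z,x)\le d(x,y)$. Moreover, $G(s)$ grows like $(D-s)^{-n-1}$, and $Y$ contains a truncated cone with apex $y$. Hence $\Phi(z)=\infty$.

So $\Phi$ attains its minimum at an interior point $p$, which we take as the centre. The equation $\nabla\Phi(p)=0$ reads $\int_YF(s)w(s)\,\theta\,dx=0$. This says that $f(Y)$ has barycentre $0$. By (6) and Lemma 4, $|f(Y)|\le|f(B)|$, and therefore $\int_Xw\le\int_Yw\le\int_Bw$. It follows that
$$\int_{X\triangle B}|w-1|=\int_X(w-1)-\int_B(w-1)\le V-|X|.\qquad∎$$

### Consequences

For $s\ge R$, log-concavity of $\operatorname{sn}$ and (2) give
$$w(s)\ge e^{(n+1)(s-R)/\tau}\ge e^{\lambda(s-R)}.$$
Thus $w-1\ge\omega$ outside $B$, which proves Proposition 5 in the non-obtuse case.

By (1), also $w\ge v$ outside $B$. Let $|X\setminus B|=\beta V$. Among subsets of $M\setminus B$ of this volume, the integral of $v-1$ is least for the shell $\{1<v\le1+\beta\}$. Hence $\varepsilon\ge\beta^2/2$, and
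$$|X\triangle B|\le(2\sqrt{2\varepsilon}+\varepsilon)V\le4\sqrt\varepsilon\,V.$$
This is the second assertion of Theorem 2.

## 4. Proposition 5 in the obtuse case

Passing to the closure, we may assume that $X$ is compact. Since $\Lambda\ge1$, we may also assume that $\varepsilon$ is below a small absolute constant. Put
$$\eta=\pi-D,\qquad L=\sqrt n\cos R .$$
Then $d(X,-X)\ge\eta$ and $2\cos R\le\eta\le\pi\cos R$. We distinguish two ranges, separated by a large absolute constant $L_0\ge4$.

### 4.1. The range $L\ge L_0$

Here $\lambda\asymp n\cos R$ by (3).

**Choice of centre.** Let $\kappa=-\cos D\in(0,1)$. For $p\in S^n$ define
$$f_p(x)=\frac{x-\langle x,p\rangle p}{\sqrt{\langle x,p\rangle^2+\kappa}}\in p^\perp,\qquad A_p=\operatorname{conv}f_p(X).$$
For $x,y\in X$ we have $\langle x,y\rangle\ge-\kappa$, so Cauchy–Schwarz gives $\langle f_p(x),f_p(y)\rangle\ge-1$. The same inequality then holds for any two points of $A_p$.

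Since $|X|>0$, the set $A_p$ has interior in $p^\perp$. Its centroid is therefore a continuous tangent vector field on $S^n$, and this field is even because $f_{-p}=f_p$. It must vanish somewhere. Otherwise its normalisation would be homotopic to the identity, whereas an even map $S^n\to S^n$ has even degree.

Take a zero $p$ as the centre. Let $X_+=X\cap B_{\pi/2}$ and $X_-=X\setminus X_+$. Replacing $p$ by $-p$ if necessary, assume $|X_+|\ge|X_-|$.

In this subsection, for $0\le s\le\pi/2$, put
$$q(s)=\sqrt{\cos^2s+\kappa},\qquad F(s)=\frac{\sin s}{q(s)},\qquad w(s)=\frac{\cos s}{\cos R}\Big(\frac{\sin R}{q(s)}\Big)^{n+2}.$$
Then $q(R)=\sin R$, and differentiation gives $\frac\Lambda2(F^n)'=wv'$. Consequently
$$Q(r):=\int_R^r(w-1)\,dv=\tfrac\Lambda2\big(F(r)^n-1\big)-v(r)+1 .$$

Write the radial function of $A_p$ as $F(r(\theta))$ with $r(\theta)\le\pi/2$, and let $S=\{s\le r(\theta)\}$. The set $S$ contains both $X_+$ and the reflection of $X_-$ in the equator. Lemma 4 gives $\int F(r(\theta))^n\,d\sigma\le1$, so
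$$\int Q(r(\theta))\,d\sigma\le1-|S|/V. \tag{7}$$

**A lower bound for $Q$.** Define $R_1$ by $\cos R_1=\frac12\cos R$. Then $\lambda\cdot(R_1-R)\ge L^2/2$. On $[0,R_1]$ we have $q^2\le2$ and $n\cos^2s\ge4$, so
$$(\log w)'=\tan s\,\Big(\frac{(n+2)\cos^2s}{q^2}-1\Big)\ge\frac n4\sin s\cos s .$$
Thus $w$ increases on $[0,R_1]$, and $(\log w)'\ge c\lambda$ on $[R/2,R_1]$. Since $\lambda R\ge1$, there are absolute constants $c_0\in(0,1]$ and $a_0>0$ such that
$$|w-1|\ge c_0\omega\ \text{ on }[0,R_1],\qquad w\ge5\ \text{ on }[R_2,R_1],\qquad R_2:=R+a_0/\lambda .$$
For large $L_0$ we have $R_2<R_1$.

For $R_1\le r\le\pi/2$ we have $q(r)^2/\sin^2R\le1-\frac34\cos^2R$. With (3), this gives
$$F(r)^n\ge e^{3L^2/8}\Big(\frac{\sin r}{\sin R}\Big)^n,\qquad v(r)=\frac{\lambda}{\lambda(r)}\Big(\frac{\sin r}{\sin R}\Big)^{n-1}\le CL\Big(\frac{\sin r}{\sin R}\Big)^n.$$
For large $L_0$ it follows that $Q(r)\ge\frac12F(r)^n-v(r)\ge4v(r)$ in this range.

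Let $\tilde\omega=c_0\omega$ on $[0,R_2]$ and $\tilde\omega=4$ on $(R_2,\pi/2]$. We have shown that $Q(r)\ge|\int_R^r\tilde\omega\,dv|$ for all $r\in[0,\pi/2]$. Hence (7) yields $\int_{S\triangle B}\tilde\omega\le V-|S|$. As $X_+\subset S$ and $\tilde\omega\le1$ on $B$, we conclude that
$$\int_{S\setminus B}\tilde\omega+\int_{B\setminus X}\tilde\omega\ \le\ N:=V-|X_+|\ \le\ \varepsilon V+|X_-| . \tag{8}$$

**Absorbing $X_-$.** By (8), $|S\setminus B_{R_2}|\le N/4$. So
$$|X_-|\le N/4+|Y|,\qquad\text{where }Y=(-X)\cap B_{R_2}.$$
We claim that $|Y|\le N/4$, and may assume $Y\neq\emptyset$.

Since $|X_+|\ge V/4$, we have $|X\cap B_{R_2}|\ge|X_+|-N/4\ge V/16$. Also $|B_{R_2}|\le e^{a_0}V$ by (1). On a convex spherical cap, the Poincaré inequality $n\int(g-\bar g)^2\le\int|\nabla g|^2$ holds, where $\bar g$ is the mean of $g$ [4].

Apply it on $B_{R_2}$ to $g=(1-2d(\cdot,Y)/\eta)_+$. This function is $1$ on $Y$ and $0$ on $X$, so
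$$\int(g-\bar g)^2\ge\frac{|Y|\,|X\cap B_{R_2}|}{|B_{R_2}|}\ge c|Y|.$$
We obtain
$$|Y|\le CL^{-2}|Y'|,\qquad Y'=\{x\in B_{R_2}:d(x,Y)<\eta/2\}.$$

Consider the radial contraction $s\mapsto s'$ defined by $v(s')=e^{-a_0-1}v(s)$. It multiplies volumes by $e^{-a_0-1}$. It moves points of $B_{R_2}$ by at most
$$\frac{a_0+1}{\lambda(R_1)}\le\frac{2(a_0+1)\cos R}{L^2}<\frac\eta2$$
if $L_0$ is large. So it maps $Y'$ into $\{v\le1/e\}\setminus X$, where $\omega\ge1/2$ by (1). Now (8) gives $|Y'|\le CN$. The constants here do not depend on $L_0$, so the claim follows for large $L_0$.

Thus $|X_-|\le N/2$, and (8) gives $N\le2\varepsilon V$. Finally,
$$\int_{X\setminus B}\omega\le N/c_0+|X_-|\le C\varepsilon V.$$

### 4.2. An isoperimetric lemma

Let $\mu$ and $P$ be volume and perimeter on $S^n$, both divided by $|S^n|$. Put $\operatorname{bar}E=\int_Ex\,d\mu$. For a hemisphere $H$ we have $P(H)\asymp\sqrt n$ and $|\operatorname{bar}H|\asymp1/\sqrt n$.

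We use the main theorem of Barchiesi, Brancolini and Julin [1]. Suppose a set in Gauss space has the same measure as $\{x_1<z\}$. Let $\mathbf b$ be the Gaussian integral of $x$ over the set, and $\mathbf p$ its Gaussian perimeter, normalised to equal $1$ for $\{x_1<0\}$. Then, in every dimension,
$$e^{-z^2/2}-\sqrt{2\pi}\,|\mathbf b|\le C(1+z^2)\big(\mathbf p-e^{-z^2/2}\big).$$
The cone in $\mathbb R^{n+1}$ over $E\subset S^n$ has Gaussian measure $\mu(E)$. For this cone the inequality reads
$$e^{-z^2/2}-\frac{|\operatorname{bar}E|}{|\operatorname{bar}H|}\le C(1+z^2)\Big(\frac{P(E)}{P(H)}-e^{-z^2/2}\Big). \tag{9}$$

**Lemma 6.** There is an absolute $\delta_0>0$ with the following property. Let $r=\pi/2-\delta/\sqrt n$ with $0\le\delta\le\delta_0$. If $\mu(E)=\mu(B_r)$ and $P(E)=(1+\xi)P(B_r)<\infty$, then for some centre,
$$m:=\int_{E\triangle B_r}\min\{1,\sqrt n\,|s-r|\}\,d\mu\le C\xi .$$

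*Proof.* The isoperimetric inequality gives $\xi\ge0$. Choose $p$ with $\operatorname{bar}E=|\operatorname{bar}E|\,p$, and put $y=\sqrt n(s-r)$. Take $\delta_0\le1/4$. On $|y|\le1$, the function $(n-1)\log\sin s$ and its first three $y$-derivatives are bounded by absolute constants. In particular $d\mu\asymp dy\,d\sigma$ there.

For a function $g(y)$, subtracting $g(0)$ and using $\mu(E)=\mu(B_r)$ gives
$$\Big|\int_Eg\,d\mu-\int_{B_r}g\,d\mu\Big|\le C\|g\|_{C^1}\,m. \tag{10}$$
Let $\nu$ be the radial component of the outer unit normal on the reduced boundary $\partial^*E$. Suppose $g$ is supported in $[-1,1]$. The field $g\,\partial_s$ has divergence $\sqrt n\,g'+(n-1)g\cot s$. The divergence theorem and (10) therefore give
$$\int_{\partial^*E}g\nu\,dP=P(B_r)\big(g(0)+O(\|g\|_{C^2}\,m)\big). \tag{11}$$
(This way of controlling the normal follows Fusco and Julin [7].)

Fix a smooth even function $\chi:\mathbb R\to[0,1]$, supported in $[-1,1]$, with $\chi(0)=1$. For small $\delta_0$, the radial map $\Psi:y\mapsto y+\delta\chi(y)$ is a diffeomorphism taking $B_r$ to $H=B_{\pi/2}$. Its radial and tangential stretch factors are
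$$\alpha=1+\delta\chi',\qquad \beta=\frac{\sin(s+\delta\chi/\sqrt n)}{\sin s}.$$
Put $g=\beta^{n-1}-1$ and $J=\alpha\beta^{n-1}$. Then $\|g\|_{C^2}+\|J-1\|_{C^1}\le C\delta$. We will apply (9) to $E'=\Psi(E)$.

*Volume.* By (10) applied to $J-1$, we have $\mu(E')=\frac12+O(\delta m)$. The corresponding $z$ is $O(\delta m)$.

*Perimeter.* Using $1-\nu\le2(1-\chi\nu)$, the Jacobian of $\Psi$ along $\partial^*E$ satisfies
$$(1+g)\sqrt{\nu^2+(\alpha/\beta)^2(1-\nu^2)}\le1+g\nu+C\delta(1-\chi\nu).$$
Apply (11) to $g$ and to $\chi$, and note that $P(H)=(1+g(0))P(B_r)$. This gives
$$P(E')/P(H)\le1+C\xi+C\delta m .$$

*Barycentre.* Since $|\cos(s\circ\Psi)|\ge c|y|/\sqrt n$, we have
$$\langle\operatorname{bar}E',p\rangle=|\operatorname{bar}H|-\int_{E'\triangle H}|\cos s|\,d\mu\le(1-c_1m)|\operatorname{bar}H|$$
for an absolute $c_1\in(0,\frac12]$. Also $\langle\operatorname{bar}E',p\rangle=|\operatorname{bar}E|+O(\delta/\sqrt n)\ge-C\delta|\operatorname{bar}H|$. As $m\le1$, the displayed bound holds for the absolute value too, if $\delta_0$ is small.

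Let $\ell(\theta)$ be the length of the set of $y\in[-1,1]$ for which $(s,\theta)\in E\triangle B_r$. The integral of $|y|$ over this set is at least $\ell^2/4$, so $\int\ell^2d\sigma\le Cm$. For a unit vector $e\perp p$, the choice of $p$ and the symmetry of $B_r$ give
$$\langle\operatorname{bar}E',e\rangle=\int(1_E-1_{B_r})(\beta J-1)\langle x,e\rangle\,d\mu\le C\delta\int\ell\,|\langle\theta,e\rangle|\,d\sigma\le C\delta\sqrt{m/n}.$$
Hence, for small $\delta_0$,
$$|\operatorname{bar}E'|^2/|\operatorname{bar}H|^2\le(1-c_1m)^2+C\delta^2m\le1-c_1m/2.$$

Inserting these three estimates in (9) gives $c_1m/4\le C\xi+C\delta m$. For small $\delta_0$ the last term is absorbed. ∎

### 4.3. The range $L<L_0$

Here $\lambda\asymp\sqrt n$, $\eta\le C/\sqrt n$ and $\Lambda\asymp1/(\eta\sqrt n)$.

For $0\le t\le\eta/2$, let $X_t=\{d(\cdot,X)\le t\}$, and define $r(t)$ by $\mu(X_t)=\mu(B_{r(t)})$. By the coarea formula, $r$ is absolutely continuous and, for almost every $t$,
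$$r'(t)=P(X_t)/P(B_{r(t)})=:1+\xi(t)\ge1 .$$
For $t<\eta/2$ the sets $X_t$ and $-X_t$ are disjoint, so $r(\eta/2)\le\pi/2=R+\eta/2$. By (1), $r(0)\ge R-2\varepsilon/\lambda$. Therefore
$$\int_0^{\eta/2}\xi\,dt\le\frac{2\varepsilon}\lambda,\qquad R+t-\frac{2\varepsilon}\lambda\le r(t)\le R+t .$$

Let $t_0=\frac12\min\{\eta,\delta_0/\sqrt n\}\ge c\eta$. There is $t\in[\eta/2-t_0,\eta/2]$ with $\xi(t)\le C\varepsilon/(\lambda\eta)\le C\Lambda\varepsilon$. As $\varepsilon$ is small, $r=r(t)$ lies within $\delta_0/\sqrt n$ of $\pi/2$. Lemma 6 gives a centre with
$$\int_{X_t\setminus B_r}\min\{1,\sqrt n(s-r)\}\,d\mu\le C\Lambda\varepsilon. \tag{12}$$

Points of $X$ with $s\ge\pi/2+1/(2\sqrt n)$ lie in $X_t\setminus B_r$ and have weight at least $1/2$ in (12).

The rest of $X\setminus B$ is mapped injectively into $X_t\setminus B_r$ by $(s,\theta)\mapsto(s+t,\theta)$, and $s+t-r\ge s-R$. For these points $|s+t-\pi/2|\le\min\{C/\sqrt n,\,6/5\}$. So the Jacobian of this map is at least $\sin^{n-1}(s+t)\ge c$.

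Thus $\int_{X\setminus B}\omega\,d\mu\le C\Lambda\varepsilon$. Finally $\mu(B)=P(H)\sin^{n-1}R/\lambda\ge c$, which gives (5). This completes the proofs of Proposition 5 and Theorem 2. ∎

## 5. Proof of Theorem 1

A point of $X$ outside $B$ excludes points of $B$ on the opposite side. We match these gains and losses by a map that leaves one cap of directions unused. The loss in that cap must then be paid for by the deficit.

### 5.1. A measure-preserving shift

Put $k=n-1$. Let $\psi(m)$ be $m$ if $k=1$, $m\log(1/m)$ if $k=2$, and $m^{2/k}$ if $k\ge3$.

**Lemma 7.** Let $0<m\le1/4$. Let $U_\pm\subset S^k$ be the caps of measure $m$ about $\pm\theta_0$, and let $a$ be their angular radius. Up to null sets, there is a $\sigma$-preserving bijection $T:S^k\setminus U_-\to S^k\setminus U_+$ whose displacement $\gamma(\theta)=\angle(\theta,T\theta)$ satisfies
$$0<\gamma\le a\le\pi m^{1/k},\qquad\int\gamma^2\,d\sigma\le\frac Ck\,m\,\psi(m).$$

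*Proof.* Let $y(\theta)$ be the measure of the cap about $\theta_0$ whose boundary contains $\theta$. Under $\sigma$, the variable $y$ is uniform on $[0,1]$ and independent of the meridian. Let $T$ move each point along its meridian from $y$ to $y+m$.

A zone of angular width $a$ has measure at least $m$, so $\gamma\le a$. The bound on $a$ follows from (4).

Let $I(z)$ be the derivative of cap measure with respect to the radius, at measure $z$. For a cap of radius $\vartheta$ this derivative is at least $c\sqrt k\sin^{k-1}\vartheta$. So (4) gives $I(z)\ge c\sqrt k\min\{z,1-z\}^{1-1/k}$. Since $\gamma=\int_y^{y+m}dz/I(z)$, the symmetry $z\mapsto1-z$ yields
$$\int\gamma^2d\sigma\le\frac Ck\int_0^1\Big(\int_y^{y+m}z^{\frac1k-1}dz\Big)^2dy\le\frac Ck\,m^{1+\frac2k}\int_0^{1/m}(1+x)^{\frac2k}\log^2\Big(1+\frac1x\Big)dx .$$
The last integrand is at most $4\log^2(1+1/x)$ for $x\le1$, and at most $4x^{2/k-2}$ for $x\ge1$. So the integral is at most $C/m$ for $k=1$, $C\log(1/m)$ for $k=2$, and $C$ for $k\ge3$. ∎

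### 5.2. The outer ball

Take the centre from Proposition 5. With our convention on constants, $\Lambda\le C$.

**Localisation.** We claim that $X\subset B_D$, and that $X\subset B_{\pi/2}$ on the sphere. Only the obtuse case needs proof. Suppose $x\in X\setminus B_{\pi/2}$. Then $d(p,-x)<R+\eta/2$, and the open ball of radius $\eta$ about $-x$ misses $X$. So $B\setminus X$ contains an open ball of radius $\eta/4$, whose volume is at least $(\eta/4R)^nV$. For small $c_*$ this contradicts $|X\triangle B|\le C\sqrt\varepsilon\,V$.

**The diameter constraint.** Let $d$ be the distance between $(s,\theta)$ and $(t,-\theta')$, and let $\gamma=\angle(\theta,\theta')$. The law of cosines gives
$$\operatorname{sn}^2\tfrac d2=\operatorname{sn}^2\tfrac{s+t}2-\operatorname{sn}s\operatorname{sn}t\,\sin^2\tfrac\gamma2\ \ge\ \operatorname{sn}^2\tfrac{s+t}2\,\cos^2\tfrac\gamma2 . \tag{13}$$
The function $\log\operatorname{sn}$ increases on the range of radii just obtained. Its derivative is at least $c/\tau$ on $[R,R+c\tau]$. So there are constants $\gamma_0,C_1>0$ such that
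$$(s,\theta),\,(t,-\theta')\in X,\quad\gamma\le\gamma_0\qquad\Longrightarrow\qquad s+t\le D+C_1\tau\gamma^2 . \tag{14}$$

**The main estimate.** Suppose $(R+u_0,\theta_0)\in X$ with $0<u_0\le R$, and put $\zeta=\min\{1,u_0/\tau\}$. We claim that
$$\zeta\le C\big(\varepsilon/m+\psi(m)\big)\qquad\text{for all }0<m\le1/4. \tag{15}$$
Since $\psi(m)\ge m^{2/k}$, we may assume that $m^{2/k}\le c\zeta$ with $c$ small. In Lemma 7 we then have $a\le\gamma_0$ and $C_1\tau a^2\le u_0/2$.

By (14), $X$ has no point with direction in $U_-$ and radius greater than $R-u_0/2$. In particular,
$$W=\{(t,\theta):\theta\in U_-,\ R-u_0/2<t\le R\}\subset B\setminus X .$$
By (1), $|W|\ge m(1-e^{-\lambda u_0/2})V\ge c\,m\zeta V$.

Write the points of $X\setminus B$ as $(R+u,\theta)$; their directions avoid $U_-$. Split $X\setminus B$ into three sets:

- $X^1$, where $u\ge1/(2\lambda)$;
- $X^2$, where $u<1/(2\lambda)$ and $u\le2C_1\tau\gamma(\theta)^2$;
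- $X^3$, where $2C_1\tau\gamma(\theta)^2<u<1/(2\lambda)$.

By (5), $|X^1|\le C\varepsilon V$. On $[R,R+1/(2\lambda)]$ we have $v'\le2\lambda$, so Lemma 7 gives
$$|X^2|\le4C_1\lambda\tau V\int\gamma^2d\sigma\le Cm\psi(m)V .$$

On $X^3$ define the injective map
$$\Theta(R+u,\theta)=\big(R-u+2C_1\tau\gamma(\theta)^2,\ -T\theta\big).$$
Its image lies in $B$. The image avoids $X$ by (14), and avoids $W$ because $T\theta\notin U_+$. Since $T$ preserves $\sigma$ and $u\le R/2$, Fubini's theorem shows that $\Theta$ multiplies the volume element by at least
$$\Big(\frac{\operatorname{sn}(R-u)}{\operatorname{sn}(R+u)}\Big)^{n-1}\ge1-\frac{2(n-1)u}{\operatorname{tn}(R/2)}\ge1-C\lambda u .$$
Hence (5) gives $|\Theta(X^3)|\ge|X^3|-C\varepsilon V$. Altogether,
$$\varepsilon V\ge|B\setminus X|-|X\setminus B|\ge|W|-|X^1|-|X^2|-C\varepsilon V\ge\big(c\,m\zeta-Cm\psi(m)-C\varepsilon\big)V.$$
This proves (15).

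Now choose
$$m=\sqrt\varepsilon\ \ (n=2),\qquad m=\sqrt{\varepsilon/\log(e/\varepsilon)}\ \ (n=3),\qquad m=\varepsilon^{\frac{n-1}{n+1}}\ \ (n\ge4).$$
For small $c_*$ these values are at most $1/4$, and (15) gives $\zeta\le C\phi_n(\varepsilon)<1$. Hence $X\subset B_{R+h}$ once $C_*\ge C$.

### 5.3. The inner ball

We will fix $C_*$ first. We then take $c_*$ so small that $h+h'\le\frac12\min\{R,\tau\}$ and, on the sphere, $R+h<\pi/2$. In particular $\operatorname{conv}X\subset B_{R+h}$.

Following [11], observe that $X\cup B_{R-h}$ has diameter at most $D$. The isodiametric inequality gives
$$|B_{R-h}\setminus X|\le\varepsilon V. \tag{16}$$

Put $r=R-h-h'$, and suppose that $B_r\not\subset\operatorname{conv}X$. The projective model $(s,\theta)\mapsto(\operatorname{tn}s)\,\theta$ takes geodesic segments to segments. So there is a unit vector $e$ such that $\operatorname{tn}s\,\langle\theta,e\rangle\le\operatorname{tn}r$ on $X$.

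On $(0,R]$ we have $(\log\operatorname{tn})'\ge1/(\tau b^2)$. Define $a\in(0,1)$ by $a^2=h'/(2\tau b^2)$. For $r+h'/2\le s\le r+h'$,
$$\operatorname{tn}s\,\cos a\ge e^{a^2}\cos a\,\operatorname{tn}r>\operatorname{tn}r .$$
Thus all points with such $s$ and with $\angle(\theta,e)\le a$ lie in $B_{R-h}\setminus X$.

Since $R-r\le\frac12\min\{R,\tau\}$, we have $v'(r)=\lambda\cdot(\operatorname{sn}r/\operatorname{sn}R)^{n-1}\ge c^n/\tau$. Now (4) and (16) give
$$\varepsilon\ge\Big(\frac a\pi\Big)^{n-1}\frac{h'}2\,v'(r)\ge c^n\,b^{1-n}\Big(\frac{h'}\tau\Big)^{\frac{n+1}2}=c^n\,C_*^{\frac{n+1}2}\,\varepsilon ,$$
with $c$ independent of $C_*$. This is impossible for large $C_*$, which proves Theorem 1. ∎

## 6. Optimality

Fix $M$ and $D$. For a smooth odd function $u$ on $S^{n-1}$ with $\|\nabla^2u\|_\infty\le\tau/10$, put
$$\rho=R+u-\frac5\tau|\nabla u|^2,\qquad X_u=\{s\le\rho(\theta)\},\qquad\varepsilon_u=\frac{5\lambda}\tau\int|\nabla u|^2d\sigma .$$

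**Lemma 8.** If $u\ne0$ and $\|u\|_{C^1}$ is small enough, then $X_u$ satisfies (H) with $\varepsilon=\varepsilon_u$.

*Proof.* The volume bound follows from (1) and $\int u\,d\sigma=0$.

Let $(s,\theta),(t,-\theta')\in X_u$ be at distance $d$, and let $\gamma=\angle(\theta,\theta')$. By oddness and Taylor's formula,
$$s+t-D\le\gamma|\nabla u(\theta)|+\frac\tau{20}\gamma^2-\frac5\tau|\nabla u(\theta)|^2\le\frac\tau{10}\gamma^2 .$$
If $s+t\le D$, then $d\le D$. Otherwise $s,t=R+o(1)$ as $\|u\|_\infty\to0$, and the identity in (13) gives
$$\operatorname{sn}^2\tfrac d2-\operatorname{sn}^2R\le\Big(\frac1{10}-\frac1{\pi^2}+o(1)\Big)\gamma^2\operatorname{sn}^2R\le0 .\qquad∎$$

### 6.1. Theorem 2

Let $g=\operatorname{Re}(\theta_1+i\theta_2)^3$, and take $u=tg$ with $t\downarrow0$. Since $g$ is a spherical harmonic of degree $3$, we have $\int|\nabla g|^2d\sigma=3(n+1)\|g\|_2^2$. Hence $\sqrt{\Lambda\varepsilon_u}\le5\lambda t\|g\|_2$.

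By polar integration and Cauchy–Schwarz, $\|g\|_1/\|g\|_2$ is at least the corresponding ratio for $\operatorname{Re}(x_1+ix_2)^3$ under Gaussian measure. That ratio is an absolute constant.

A ball $B'$ of radius $R$ minimising $|X_u\triangle B'|$ has its centre within $O(t)$ of $p$. Its radial function is therefore $R+l(\theta)+O(t^2)$, with $l$ linear. By symmetry, $\operatorname{sign}g$ is orthogonal to linear functions. So for small $t$,
$$\frac{|X_u\triangle B'|}V=\lambda\|tg-l\|_1+O(t^2)\ge\lambda t\|g\|_1-O(t^2)\ge c\sqrt{\Lambda\varepsilon_u},$$
with $c$ absolute.

### 6.2. Theorem 1

**The term $h$.** We use profiles of the kind familiar from the Euclidean case [6, 11]. Let $\vartheta=\angle(\theta,\theta_0)$, let $\chi$ be as in Lemma 6, and let $a\downarrow0$. On $\{\vartheta\le\pi/2\}$ put
$$u=c\tau\cdot\begin{cases}a\,\chi(\vartheta),&n=2,\\ a^2\chi(\vartheta)\log\dfrac1{a^2+\vartheta^2},&n=3,\\ a^2\chi(\vartheta/a),&n\ge4,\end{cases}$$
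and extend $u$ to an odd function. For small $c$, Lemma 8 applies. In the three cases, $\varepsilon_u$ is at most $Ca^2$, $Ca^4\log(1/a)$ and $Cna^{n+1}$ respectively. In each case $u(\theta_0)\ge c\tau\phi_n(\varepsilon_u)$.

Let $B(p',R+x)$ be a smallest ball containing $X_u$. Since $X_u\to B$, we have $p'\to p$. The set $X_u$ contains $(R,\theta)$ whenever $\theta$ makes an angle of at least $1$ with both $\theta_0$ and $-\theta_0$. One such $\theta$ is within angle $1$ of the direction opposite to $p'$. As $\cos1>\frac12$, the first variation of distance gives $x\ge\frac12d(p,p')$ for small $a$.

Since $X_u$ also contains $(R+u(\theta_0),\theta_0)$, we get $u(\theta_0)\le x+d(p,p')\le3x$. So the circumradius of $X_u$ is at least $R+c\tau\phi_n(\varepsilon_u)$.

**The term $h'$.** Cut a cap of small depth $\delta$ from $B$ by a hyperplane. The remaining convex set has inradius $R-\delta/2$. The removed cap has angular radius $a$ given by $\cos a=\operatorname{tn}(R-\delta)/\tau$, so $a^2\le C\delta/(\tau b^2)$. Its relative volume $\varepsilon$ is at most $\lambda\delta a^{n-1}$. Hence
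$$\delta\ge c\tau\,(b^{n-1}\varepsilon)^{2/(n+1)} .$$
In particular, the exponential growth of $h'$ with $D$ in $H^n$ is necessary, although $h$ stays bounded.
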